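\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}
\begin{center}
{\LARGE\bf Exact Hidden Conformal Symmetry of Charged Rotating AdS$_5$ Black Holes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the square of the radial wave operator of a massless scalar on the general non-extremal black hole of minimal five-dimensional gauged supergravity is a quadratic polynomial in an $SL(2,R)\times SL(2,R)$ Casimir, up to an explicit radial factor and a constant. The identity holds at every frequency and every radius. It implies that the $\ell$-th partial wave reduces exactly to a Casimir equation at $|\omega|=g\ell$ and $|\omega|=g(\ell+2)$. Apart from accidental resonances, there are no other such real frequencies. For these modes we find the wave function and the absorption cross section in closed form. The same conformal coordinates give the entropies of both horizons in Cardy form.
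\end{abstract}

\section{Introduction}

The Kerr/CFT correspondence \cite{GHSS} derives the entropy of an extremal rotating black hole from a symmetry of its near-horizon geometry. Castro, Maloney and Strominger \cite{CMS} proposed that away from extremality the symmetry survives in the wave equation, whose radial part becomes an $SL(2,R)$ Casimir at low frequency. For asymptotically flat black holes in five dimensions this structure goes back to \cite{CL}; see also \cite{Kr,CLMR,CLS}.

For the black hole of minimal gauged supergravity \cite{CCLP} the radial function is cubic in $r^2$, and the wave equation is of Heun type. Setare and Kamali \cite{SK}, following \cite{ChL}, replaced the cubic by its quadratic approximation near the horizon. They obtained a Casimir equation at low frequency with one azimuthal number set to zero, and compared the entropy and the absorption with a 2D CFT. Birkandan and Cveti\v c \cite{BC} obtained a Casimir equation in the near-extremal, near-horizon limit. Treatments without such limits use Painlev\'e VI, Heun functions or instanton series \cite{ACP,NM,DGILZ}. Closed forms are known for light-like momenta on the planar black brane \cite{CKMSY} (see \cite{CC} for the stress tensor). To our knowledge none was known at non-zero frequency for the general black hole of \cite{CCLP}.

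In this paper we keep the full cubic, both azimuthal numbers and the whole exterior, and we assume no parameter to be small. We prove an operator identity which shows that the only obstruction to the hidden symmetry is the Paneitz operator \cite{Pan} of the boundary $R\times S^3$. On the kernel of that operator the radial and angular equations become Casimir equations together.

Two ingredients are known. A Heun equation with an apparent singularity is solvable by hypergeometric functions \cite{SC,Mai}, a fact applied to Kerr--Newman--(A)dS in \cite{Kra}. Also, the logarithm in the boundary expansion of a scalar is governed by a conformally covariant operator \cite{GZ}, and its coefficient appears as a factor of the spectral function of static black holes \cite{JR}. What we add is the operator identity, the simultaneous reduction of both separated equations for arbitrary mass, charge and spins, and their consequences.

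Section 2 gives the separated equations. Section 3 contains the identity and the exact modes. Section 4 treats the entropy and section 5 the ungauged limit. In section 6 we compute the absorption cross section and bound the onset of superradiant instability. Section 7 concludes.

\section{Scalar field on the charged rotating black hole}

In a frame that does not rotate at infinity, the solution of \cite{CCLP} is
\begin{align}
ds^2={}&-\frac{\Delta_\theta[(1+g^2r^2)\rho^2dt+2q\alpha]\,dt}{\Xi_a\Xi_b\rho^2}+\frac{2q\alpha\beta}{\rho^2}
+\frac{\mu\rho^2+abqg^2\rho^2-q^2}{\rho^4}\Big(\frac{\Delta_\theta dt}{\Xi_a\Xi_b}-\beta\Big)^2\nonumber\\
&+\frac{r^2\rho^2dr^2}{P(r^2)}+\frac{\rho^2d\theta^2}{\Delta_\theta}+\frac{r^2+a^2}{\Xi_a}\sin^2\theta\,d\phi^2+\frac{r^2+b^2}{\Xi_b}\cos^2\theta\,d\psi^2,
\end{align}
with gauge potential $\mathsf A=\sqrt3\,q\rho^{-2}(\Delta_\theta dt/\Xi_a\Xi_b-\beta)$. Here $\mu=2m+abqg^2$ and
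\begin{gather*}
u=r^2,\quad v=-a^2\cos^2\theta-b^2\sin^2\theta,\quad \rho^2=u-v,\quad \Delta_\theta=1+g^2v,\\
\Xi_a=1-a^2g^2,\qquad \Xi_b=1-b^2g^2,\\
\alpha=b\sin^2\theta\,d\phi+a\cos^2\theta\,d\psi,\qquad \beta=\frac{a\sin^2\theta\,d\phi}{\Xi_a}+\frac{b\cos^2\theta\,d\psi}{\Xi_b},\\
\bar P(x)=(x+a^2)(x+b^2)(1+g^2x),\qquad P(x)=\bar P(x)+q^2+2abq-2mx .
\end{gather*}
We take $g>0$ and $\Xi_a,\Xi_b>0$. Non-extremality means that the largest root $u_+>0$ of $P$ is simple. Since $P(0)=(ab+q)^2$, the three roots satisfy $u_0<0\le u_-<u_+$. We write $u_j=r_j^2$ and $P'_j=P'(u_j)$, with $r_0=i|r_0|$ and with the sign of $r_-$ fixed by $g\,r_+r_-|r_0|=ab+q$.

We consider modes $\Phi=e^{-i\omega t+im_\phi\phi+im_\psi\psi}R(r)S(\theta)$ with real $\omega$, and define
\begin{gather*}
\nu=\omega/g,\qquad \tilde\omega=\omega-g^2(am_\phi+bm_\psi),\qquad L=ab\tilde\omega-b\Xi_am_\phi-a\Xi_bm_\psi,\\
\bar N(x)=(x+a^2)(x+b^2)\tilde\omega-a\Xi_a(x+b^2)m_\phi-b\Xi_b(x+a^2)m_\psi,\qquad N=\bar N+qL .
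\end{gather*}
The inverse metric given in \cite{Wu} (see also \cite{DKL}) leads to $\rho^2\Box\Phi=(\K_r-\K_\theta)\Phi$, where
\begin{equation}\label{K}
\K_r=4\partial_uP\partial_u+U(u),\qquad U=\frac{N^2}{uP}-\frac{L^2}{u}-\frac{\tilde\omega^2}{g^2}.
\end{equation}
The operator $\K_\theta$ and its potential $\bar U$ are given by the same formula with $(u,P,N)$ replaced by $(v,\bar P,\bar N)$. The massless equation therefore separates as
\begin{equation}\label{sep}
(\K_r+\Lambda)R=0,\qquad (\K_\theta+\Lambda)S=0 .
\end{equation}
The angular equation is a Sturm--Liouville problem, with $S$ regular at $\theta=0,\pi/2$. Its eigenvalues are simple and continuous in $a,b,\nu$. The eigenfunction with $n$ interior zeros is labelled by $\ell=|m_\phi|+|m_\psi|+2n$.

Because $N(0)=(ab+q)L$, the pole of $U$ at $u=0$ cancels. Also $U$ vanishes at infinity. Hence
\begin{equation}\label{pf}
U=4\sum_{j}\frac{k_j^2P'_j}{u-u_j},\qquad k_j=\frac{N(u_j)}{2r_jP'_j},\qquad j=+,-,0 .
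\end{equation}
The numbers $k_\pm$ are real, and
\begin{equation}
k_+=\frac{\omega-m_\phi\Omega_a-m_\psi\Omega_b}{4\pi T_H}
\end{equation}
in terms of the temperature and angular velocities of \cite{CCLP}. The number $k_0$ is imaginary, and we put $k_0^2=-h^2$ with $h$ real. If $ab+q=0$, then (\ref{pf}) holds with $k_-^2=L^2/4|P'(0)|$. In the angular operator the roots are $-a^2,-b^2,-1/g^2$, and the corresponding values of $k_j^2$ are $-m_\phi^2/4$, $-m_\psi^2/4$, $-\nu^2/4$.

Now $N-\bar N$ is constant and $P-\bar P$ is linear, so $U(x)-\bar U(x)=O(x^{-2})$ at large $x$. Equating the $1/x$ terms gives the sum rule
\begin{align}\label{D}
-4g^2\sum_jk_j^2P'_j=D&\equiv\Xi_a\Xi_b\nu^2+(\Xi_a-\Xi_b)(\Xi_am_\phi^2-\Xi_bm_\psi^2)\\
&=(\Xi_a|m_\phi|+\Xi_b|m_\psi|)^2+\Xi_a\Xi_b\big[\nu^2-(|m_\phi|+|m_\psi|)^2\big].\nonumber
\end{align}
Thus $D$ is independent of $m$ and $q$. It is positive when $\nu\neq0$ and $|\nu|\ge|m_\phi|+|m_\psi|$.

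\section{Exact hidden conformal symmetry in the gauged theory}

We use a radial variable that sends the third root $u_0$ to infinity,
\begin{equation}
z=\frac{(u-u_+)(u_--u_0)}{(u-u_-)(u_+-u_0)},\qquad X=\frac{1+z}{1-z}.
\end{equation}
The horizons lie at $X=\pm1$. The AdS boundary lies at the finite point $z=1-\epsilon$, or $X=X_b$, where
\begin{equation}
\epsilon=\frac{d}{u_+-u_0},\quad d=u_+-u_-,\quad X_b=\frac2\epsilon-1,\quad \xi\equiv X_b-X=\frac{2P_0'}{g^2d\,(u-u_0)} .
\end{equation}

To define conformal coordinates, suppose first that $a^2\ne b^2$ and $ab+q\neq0$. Lagrange interpolation gives $N(u)=\sum_j2r_jk_jP(u)/(u-u_j)$. We compare leading coefficients and use $N(0)=(ab+q)L$ and $N(-a^2)-qL=a\Xi_a(a^2-b^2)m_\phi$. This gives
\begin{gather}
\tilde\omega=2g^2\sum_jr_jk_j,\qquad m_i=\sum_jk_jM_i(r_j)\quad(i=\phi,\psi),\\
M_\phi(r)=-\frac{2\,[\,ar(1+g^2b^2+g^2r^2)+b(ab+q)/r\,]}{\Xi_a(a^2-b^2)},
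\end{gather}
and $M_\psi$ follows from $a\leftrightarrow b$. Let
\begin{gather*}
\chi(r)=-2g^2rt+M_\phi(r)(\phi-ag^2t)+M_\psi(r)(\psi-bg^2t),\\
s_{L,R}=\tfrac12[\chi(r_-)\pm\chi(r_+)],\qquad s_0=-i\chi(r_0),\qquad p_{L,R}=k_+\pm k_- .
\end{gather*}
Then $(s_L,s_R,s_0)$ are real coordinates replacing $(t,\phi,\psi)$, and the phase of the mode is $p_Ls_L-p_Rs_R\pm hs_0$. As in \cite{CMS}, we set
\begin{equation}\label{cc}
w^+=\sqrt z\,e^{s_R},\qquad w^-=\sqrt z\,e^{s_L},\qquad y=\sqrt{1-z}\;e^{(s_L+s_R)/2},
\end{equation}
and define, at fixed $s_0$,
\begin{equation}
H_1=i\partial_+,\quad H_0=i(w^+\partial_++\tfrac12y\partial_y),\quad H_{-1}=i\big((w^+)^2\partial_++w^+y\partial_y-y^2\partial_-\big).
\end{equation}
The generators $\bar H_n$ follow by exchanging $+$ and $-$. The common Casimir of the two $SL(2,R)$ algebras is one quarter of the Laplacian of
\[
\frac{dw^+dw^-+dy^2}{y^2}=d\varrho^2+\tfrac14\cosh^2\!\varrho\,(ds_L+ds_R)^2-\tfrac14\sinh^2\!\varrho\,(ds_L-ds_R)^2,
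\]
where $X=\cosh2\varrho$. On our modes it equals
\begin{equation}\label{C}
\C=\partial_X(X^2-1)\partial_X+\frac{2k_+^2}{X-1}-\frac{2k_-^2}{X+1}.
\end{equation}
All six generators commute with $h^2=-\partial_{s_0}^2$. As in \cite{CMS}, they are only locally defined. If $a^2=b^2$ or $ab+q=0$, we regard the $s$'s as auxiliary variables. The theorems below concern the separated equations and include these cases.

For the angular equation we define $\Theta$ by $\tan^2\Theta=(\Xi_b/\Xi_a)\tan^2\theta$. Let $\nabla^2$ be the Laplacian of the unit sphere $d\Theta^2+\sin^2\Theta\,d\phi^2+\cos^2\Theta\,d\psi^2$. We write $\Y_\ell(\Theta)$ for its harmonic with the given $m_\phi,m_\psi$ and eigenvalue $-\ell(\ell+2)$.

\medskip\noindent{\bf Theorem 1.} {\it For all $\omega,m_\phi,m_\psi$ the following operator identities hold:}
\begin{align}
\K_r^2&=4D+\frac{16P_0'^2}{(u-u_0)^2}\,\big[\C-h(h-1)\big]\big[\C-h(h+1)\big],\label{idr}\\
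\K_\theta^2&=4D+\frac{\Xi_a^2\Xi_b^2}{\Delta_\theta^2}\,\mathcal P,\qquad \mathcal P=(\nabla^2+\nu^2)^2-4\nu^2 .\label{ida}
\end{align}

\noindent{\it Proof.} Put $\E=(X^2-1)\partial_X=2z\partial_z$ and $\T=\C-h^2$. The change of variable gives
\[
P\partial_u=\frac{P_0'}{\xi}\,\E,\qquad \partial_u=\frac{g^2d\,\xi^2}{2P_0'}\,\partial_X,\qquad \frac{P'_\pm}{u-u_\pm}=\pm\frac{g^2d\,\xi}{X\mp1}.
\]
With (\ref{pf}) it follows that
\begin{equation}\label{Kr}
\K_r=2g^2d\,(\xi\T+\E).
\end{equation}
From (\ref{C}) we have $\E^2=(X^2-1)\T+V$, where
\begin{equation}\label{V}
V(X)=h^2(X^2-1)-2k_+^2(X+1)+2k_-^2(X-1).
\end{equation}
Commuting this relation with $\E$ gives $\T\E=(\E+2X)\T+V'$. We also have $\T\xi=\xi\T-2(\E+X)$ and $\E\xi=\xi\E-(X^2-1)$. When these four relations are inserted in the square of $\xi\T+\E$, the terms linear in $\T$ cancel:
\[
(\xi\T+\E)^2=\xi^2\T^2+\xi V'+V=\xi^2(\T^2-h^2)+V(X_b).
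\]
The last step is Taylor's formula for the quadratic $V$. Using $X_b\pm1=2(u_\pm-u_0)/d$ and (\ref{D}), we find
\begin{equation}\label{Vb}
V(X_b)=-\frac{4}{g^2d^2}\sum_jk_j^2P_j'=\frac{D}{g^4d^2}.
\end{equation}
This proves (\ref{idr}).

The calculation is algebraic, so it applies equally to $\K_\theta$ with $(u_+,u_-,u_0)\to(-b^2,-a^2,-1/g^2)$. Under this replacement $X\to-\cos2\Theta$, $\C\to-\nabla^2/4$ and $h^2\to\nu^2/4$, while $D$ is unchanged. Equation (\ref{Kr}) becomes
\begin{equation}\label{Kth}
\K_\theta=-\frac{\Xi_a\Xi_b}{\Delta_\theta}(\nabla^2+\nu^2)-(\Xi_b-\Xi_a)\sin2\Theta\,\partial_\Theta ,
\end{equation}
and (\ref{idr}) becomes (\ref{ida}). Both extend to $a^2=b^2$ by continuity. $\square$

\medskip
The operator $\mathcal P$ is the Paneitz operator of $R\times S^3$ at frequency $\nu$. It acts on harmonics as
\begin{equation}\label{Pan}
\mathcal P\,\Y_\ell=(\nu^2-\ell^2)\big(\nu^2-(\ell+2)^2\big)\Y_\ell .
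\end{equation}
For a solution of (\ref{sep}), Theorem 1 says that
\begin{equation}
\big[\C-h(h-1)\big]\big[\C-h(h+1)\big]R=(\Lambda^2-4D)\frac{(u-u_0)^2}{16P_0'^2}\,R .
\end{equation}
The operator on the left is invariant under $SL(2,R)_L\times SL(2,R)_R$. The breaking of the symmetry is therefore measured by the single number $\Lambda^2-4D$. By (\ref{ida}), this number vanishes exactly when $\mathcal PS=0$.

The approximate symmetry is contained in (\ref{Kr}). With $\eta=\Lambda/2g^2d$ the radial equation reads $\C R=[h^2-(\eta+\E)/\xi]R$. If $\epsilon\to0$ at fixed $X$, $k_\pm$, $h$ and $\eta/X_b$, it tends to $\C R=(h^2-\eta/X_b)R$. We now find the modes for which no limit is needed.

\medskip\noindent{\bf Theorem 2.} {\it Consider the partial wave $(\ell,m_\phi,m_\psi)$ at real frequency.

(i) The equality $\Lambda^2=4D$ holds if and only if $|\omega|=g\ell$ or $|\omega|=g(\ell+2)$. Then $\Lambda=2s\sqrt D$, with $s=-1$ in the first case and $s=+1$ in the second.

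(ii) At these frequencies, with $\omega\ne0$, choose the sign of $h$ so that $sh\ge0$. Then $\eta=s\sqrt D/g^2d$, and the regular angular solution and the general radial solution are
\begin{align}
S&=\Big[2s\Big(\sqrt D+\frac{|\nu|\,\Xi_a\Xi_b}{\Delta_\theta}\Big)+(\Xi_b-\Xi_a)\sin2\Theta\,\partial_\Theta\Big]\Y_\ell ,\label{S}\\
R&=(\eta+h\xi-\E)f,\qquad \C f=h(h-1)f .\label{R}
\end{align}
The solution that is ingoing at the horizon has
\begin{equation}\label{f}
f=z^{-ik_+}(1-z)^h\,{}_2F_1(h-ip_L,\,h-ip_R;\,1-2ik_+;\,z).
\end{equation}

(iii) Conversely, suppose that $2h\notin\mathbb Z$ and that the general radial solution has the form $R=Q_1f+Q_2\partial_uf$. Here $f$ is the general solution of some hypergeometric equation in a M\"obius transform of $u$, and $Q_1,Q_2$ are rational functions times a common product of powers. Then $|\omega|=g\ell$ or $|\omega|=g(\ell+2)$.}

\medskip\noindent{\it Proof.} (i) Let $\mathcal N$ be the kernel of $\mathcal P$ on regular functions with the given $m_\phi,m_\psi$. By (\ref{ida}) it is also the kernel of $\K_\theta^2-4D$, so it is invariant under $\K_\theta$. By (\ref{Pan}), $\mathcal N$ is non-zero only if $|\nu|=|m_\phi|+|m_\psi|+2n$ for an integer $n\ge0$. It is then spanned by $\Y_{|\nu|}$ and, if $n\ge1$, by $\Y_{|\nu|-2}$. The case $\nu=0$ is the constant mode, with $\ell=\Lambda=D=0$.

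In the other cases $D>0$, so $\K_\theta$ is diagonalizable on $\mathcal N$ with eigenvalues among $\pm2\sqrt D$. The spectrum of $\K_\theta$ is simple and continuous in $(a,b)$. Hence the labels $\ell$ and the signs of these eigenvalues do not depend on $(a,b)$. At $a=b=0$ we have $\Lambda=\nu^2-\ell(\ell+2)$ and $D=\nu^2$. This gives $\Lambda=-2\sqrt D$ for $\ell=|\nu|$ and $\Lambda=2\sqrt D$ for $\ell=|\nu|-2$.

(ii) By (\ref{idr}), $(\K_r+\Lambda)(\Lambda-\K_r)f=(4D-\K_r^2)f=0$. Since $\T f=-hf$, the function $(\Lambda-\K_r)f$ is $2g^2d$ times (\ref{R}). Near the horizon the map $f\mapsto R$ multiplies $z^{\mp ik_+}$ by $\eta+h(X_b-1)\pm2ik_+$. If $k_+=0$, it multiplies the leading terms $1$ and $\log z$ by $\eta+h(X_b-1)$. These factors are non-zero, because $\eta\ne0$ and $\eta h\ge0$. The map is therefore injective and gives all solutions. The Casimir equation has exponents $\pm ik_+$, $\pm ik_-$ and $h,1-h$ at $z=0,\infty,1$, which gives (\ref{f}).

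In the same way $(\Lambda-\K_\theta)\Y_\ell$ solves the angular equation, and by (\ref{Kth}) it equals (\ref{S}). To see that it is not zero, note that $\sin2\Theta\,\partial_\Theta$ multiplies the leading term of $\Y_\ell$ by $2|m_\phi|$ at one pole and by $-2|m_\psi|$ at the other. At one pole at least, the two terms of (\ref{S}) do not have opposite signs.

(iii) Such a representation preserves the monodromy up to scalars. The monodromy must therefore be scalar at one of $u_+,u_-,u_0,\infty$. At $u_\pm$ the exponents are $\pm ik_\pm$, so either the eigenvalues of the monodromy differ or there is a logarithm. At $u_0$ the exponents are $\pm h$, and the eigenvalues differ. So the monodromy at infinity is scalar, and there is a solution $R=1+R_1/u+\dots$ without a logarithm. Since $U=-D/g^2u+O(u^{-2})$, the orders $u^0$ and $u^{-1}$ of (\ref{sep}) give $4g^2R_1=\Lambda$ and $g^2\Lambda R_1=D$. Hence $\Lambda^2=4D$, and (i) applies. $\square$

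\medskip
For $h\neq0$, the function $R$ in (\ref{R}) is a sum of two Casimir eigenfunctions, with weights $|h|$ and $|h|+1$. For a scalar of conformal dimension three a single eigenfunction suffices, and the field may carry any charge.

\medskip\noindent{\bf Theorem 3.} {\it Let $(\nabla_\mu-ie\mathsf A_\mu)(\nabla^\mu-ie\mathsf A^\mu)\Phi=-3g^2\Phi$, and define $k_\pm$ and $h$ with $N$ replaced by $N+\sqrt3\,eq\,u$. At $|\omega|=g(\ell+1)$ the equation is solved by}
\begin{equation}\label{three}
\Phi=e^{-i\omega t+im_\phi\phi+im_\psi\psi}\,\frac{f(X)\,\Y_\ell(\Theta)}{\sqrt{(u-u_0)\Delta_\theta}},\qquad \C f=(h^2-\tfrac14)f .
\end{equation}

\noindent{\it Proof.} The charge enters only through the stated shift of $N$ \cite{Wu}. This preserves the form (\ref{pf}), and hence (\ref{Kr}). The mass adds $3g^2u$ to $\K_r$ and $3g^2v$ to $\K_\theta$. We have
\[
\xi^{-1/2}(\xi\T+\E)\,\xi^{1/2}=\xi\T-X-\frac{3(X^2-1)}{4\xi},\qquad u=u_0+\frac{d\,(X_b^2-1)}{2\xi}.
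\]
Put $\Lambda_1=-g^2(u_++u_-+u_0)=1+g^2(a^2+b^2)$. Then
\begin{align*}
\sqrt{u-u_0}\,(\K_r+3g^2u+\Lambda_1)\frac1{\sqrt{u-u_0}}&=\frac{4P_0'}{u-u_0}\big(\C-h^2+\tfrac14\big),\\
\sqrt{\Delta_\theta}\,(\K_\theta+3g^2v+\Lambda_1)\frac1{\sqrt{\Delta_\theta}}&=\frac{\Xi_a\Xi_b}{\Delta_\theta}\big(1-\nabla^2-\nu^2\big).
\end{align*}
The second line follows from the first by the replacement used in Theorem 1, since $P$ and $\bar P$ have the same sum of roots. Its right side annihilates $\Y_\ell$ when $\nu^2=(\ell+1)^2$. The first line then gives (\ref{three}). $\square$

\section{Entropy in Cardy form}

In this section $a^2\neq b^2$ and $ab+q\ne0$. Going once around the circle $i=\phi,\psi$ shifts $s_{L,R}$ in (\ref{cc}) by $4\pi^2T^i_{L,R}$, where
\begin{equation}\label{TLR}
T^i_{L,R}=\frac{M_i(r_-)\pm M_i(r_+)}{4\pi}.
\end{equation}
These identification parameters play the role of the CFT temperatures, although they need not be positive separately. Both circles appear because we required the generators to commute with $h$.

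Let $A(u)=(u+a^2)(u+b^2)+abq$. The entropies and angular momenta are \cite{CCLP}
\[
S_\pm=\frac{\pi^2A(u_\pm)}{2\Xi_a\Xi_br_\pm},\qquad J_a=\frac{\pi(a\mu+bq)}{4\Xi_a^2\Xi_b},\qquad J_b=\frac{\pi(b\mu+aq)}{4\Xi_a\Xi_b^2},
\]
where $S_-$ carries the sign of $A(u_-)/r_-$. The third root defines the number $\varsigma=g^3A(u_0)/(\Xi_a\Xi_b|r_0|)$. We now show that, for $\varsigma\ne0$,
\begin{equation}\label{cardy}
S_\pm=\frac{\pi^2}{3}\sum_{i=\phi,\psi}c_i\,(T^i_L\pm T^i_R),\qquad c_\phi=\frac{6J_b}{\varsigma},\quad c_\psi=\frac{6J_a}{\varsigma}.
\end{equation}

Direct substitution gives
\[
J_bM_\phi(r)+J_aM_\psi(r)=\frac{\pi B(r^2)}{2\Xi_a^2\Xi_b^2\,r},\qquad B(u)=\mu q+(ab\mu-qu)(1+g^2u).
\]
Put $\Pi=q^3+(a\mu+bq)(b\mu+aq)$, and note that $P=(1+g^2u)A+q(ab+q)-\mu u$. At a root of $P$ this gives
\[
AB=\mu qA+(ab\mu-qu)\big[\mu u-q(ab+q)\big]=u\,\Pi .
\]
Evaluating $P$ at the two roots of $A$ gives $g^4A(u_+)A(u_-)A(u_0)=(ab+q)\Pi$, which is the entropy product formula of \cite{CGP}. The last two equations imply
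\[
(ab+q)B(u_\mp)=g^4u_\mp A(u_\pm)A(u_0),
\]
by continuity if $A(u_\mp)=0$. Therefore $J_bM_\phi(r_\mp)+J_aM_\psi(r_\mp)=\varsigma S_\pm/\pi$, which with (\ref{TLR}) is (\ref{cardy}).

Thus the same central charges, equal for left and right movers, account for both horizons. As in the thermodynamic method of \cite{CLZ}, the $c_i$ are read off from the horizon data. We have not derived them from an asymptotic symmetry algebra; see \cite{CCLP2,PR} for such calculations.

\section{Hidden conformal symmetry in the ungauged limit}

Let $g\to0$ at fixed $m,q,a,b$ and $\nu$. Then $u_0\simeq-1/g^2$, $\epsilon\simeq g^2d$, $X\to(2u-u_+-u_-)/d$, $D\to\nu^2$ and $|h|\to|\nu|/2$. The terms $\eta$ and $h\xi$ dominate in (\ref{R}). Both families of Theorem 2 tend to the static solutions of
\begin{equation}
\C R=\tfrac14\ell(\ell+2)R ,
\end{equation}
which is the Casimir equation of \cite{CL} at zero frequency. At $g=0$ and $\omega\ne0$ the radial equation has an irregular singularity at infinity, so it has no reduction of the kind in Theorem 2(iii).

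In the same limit $\varsigma\to1$ and
\[
T_L^\psi=-T_L^\phi=\frac{r_++r_-}{2\pi(a-b)},\qquad T_R^\phi=T_R^\psi=\frac{r_+-r_-}{2\pi(a+b)} .
\]
The central charges become $6J_b$ and $6J_a$, the values known for the Myers--Perry black hole \cite{Kr,CLMR}.

\section{Absorption cross section}

Normalize the ingoing massless solution by $R\simeq z^{-ik_+}$ at the horizon, and let $R_\infty$ be its boundary value. The radial flux is conserved:
\begin{equation}\label{flux}
P\,\mathrm{Im}(\bar R\,\partial_uR)=-k_+P'_+ .
\end{equation}
We define the cross section as the absorbed flux per unit $\omega|R_\infty|^2$, normalized so that the static $s$-wave gives the horizon area $4S_+$:
\begin{equation}
\sigma=4S_+\,\frac{4\pi T_Hk_+}{\omega\,|R_\infty|^2}.
\end{equation}

Consider the modes of Theorem 2(ii), and let $\hat h=\max(h,1-h)$. By Euler's transformation, (\ref{f}) equals $z^{-ik_+}(1-z)^{1-\hat h}G(z)$ with
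\[
G(z)={}_2F_1(1-\hat h-ip_L,\,1-\hat h-ip_R;\,1-2ik_+;\,z).
\]
Evaluating (\ref{R}) at both ends gives $R_\infty=(1-\epsilon)^{-ik_+}\epsilon^{1-\hat h}\,\mathcal G$, where
\begin{equation}
\mathcal G=\frac{\big[\eta+2ik_+-(\hat h-1)(X_b-1)\big]G(1-\epsilon)-2(1-\epsilon)G'(1-\epsilon)}{\eta+2ik_++h(X_b-1)} .
\end{equation}
This determines $\sigma$ in closed form. For $\hat h>1/2$, Gauss's formula gives
\[
G(1)=\frac{\Gamma(1-2ik_+)\,\Gamma(2\hat h-1)}{\Gamma(\hat h-ip_L)\,\Gamma(\hat h-ip_R)} .
\]
Using $|\Gamma(1-2ik_+)|^2=2\pi k_+/\sinh2\pi k_+$ and writing $Z=\mathcal G/G(1)$, we obtain
\begin{equation}\label{sigma}
\sigma=\frac{8S_+T_H}{\omega}\,\frac{\epsilon^{2\hat h-2}}{\Gamma(2\hat h-1)^2\,|Z|^2}\;\sinh\big(\pi p_L+\pi p_R\big)\,\big|\Gamma(\hat h+ip_L)\big|^2\big|\Gamma(\hat h+ip_R)\big|^2 .
\end{equation}
The last three factors are the thermal absorption of a 2D CFT for an operator of weights $(\hat h,\hat h)$, with $p_{L,R}$ in the role of $\omega_{L,R}/2\pi T_{L,R}$. Equation (\ref{sigma}) is exact for every non-extremal black hole. The factor $Z$ arises because the AdS$_5$ boundary lies at a finite radius of the hidden AdS$_3$.

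Let $\epsilon\to0$ at fixed $k_\pm$ and $h\neq0$. By (\ref{Vb}), $\eta=hX_b+O(1)$. The expansion of $G$ at $z=1$ then gives
\begin{equation}
Z=\frac{h+1-\hat h}{2h}+O\big(\epsilon+\epsilon^{2\hat h-1}\big),
\end{equation}
with an additional factor $\log\epsilon$ in the error when $\hat h=1$. The leading term does not depend on $p_L$ or $p_R$, so the pure CFT form emerges in this limit.

For the charged modes (\ref{three}) the source is the coefficient of $u^{-1/2}$, which is proportional to $f(X_b)$. Up to normalization, the absorption is again (\ref{sigma}), now with $\hat h=|h|+\frac12$ and $Z=G(1-\epsilon)/G(1)$.

The cross section is singular where $R_\infty=0$. Such real modes mark the onset of superradiant instability, and they are known to require $\max(|\Omega_a|,|\Omega_b|)>g$ \cite{HR,KLR}. Theorem 1 gives a stronger condition, which applies at all real frequencies.

\medskip\noindent{\bf Theorem 4.} {\it If a massless mode of real frequency is ingoing at the horizon and vanishes at the boundary, then}
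\begin{equation}
\omega=m_\phi\Omega_a+m_\psi\Omega_b\qquad\text{\it and}\qquad|\omega|>g(\ell+2).
\end{equation}

\noindent{\it Proof.} If $R_\infty=0$, then $R=O(u^{-2})$ and the flux (\ref{flux}) vanishes, so $k_+=0$. By (\ref{V}), $V$ is then non-negative and non-decreasing on $[1,X_b]$, and (\ref{Vb}) gives $D\ge0$. Suppose that $|\nu|\le\ell+2$.

We first show that $\Lambda\le2\sqrt D$. If $\ell=0$, then $\omega=0$ and both sides vanish. If $\ell>0$, regard $\Lambda-2\sqrt D$ as a function of $|\nu|$ on the half-line where $D\ge0$. It is continuous. By Theorem 2(i) it is negative at $|\nu|=\ell$ and vanishes only at $|\nu|=\ell+2$. This proves the inequality.

Next we construct a positive solution $R_*$ of the radial equation with $\Lambda_*=2\sqrt D$, regular at the horizon. If $D=0$, then $h=k_-=0$ and we take $R_*=1$. If $D>0$, take $h\ge0$, $\eta_*=\sqrt{V(X_b)}$ and $R_*=(\eta_*+h\xi-\E)f$, which is a solution by (\ref{idr}). Here
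\[
f=(1-z)^h\,{}_2F_1(h-ik_-,h+ik_-;1;z)>0,
\]
since the series has non-negative coefficients. The function $\zeta=\E f/f$ vanishes at $X=1$ and obeys $\E\zeta=V-h(X^2-1)-\zeta^2$. As $V\le\eta_*^2$, it follows that
\[
\E(\eta_*-\zeta)\ge-(\eta_*+\zeta)(\eta_*-\zeta).
\]
So $\eta_*-\zeta$, which starts positive, stays positive on $[1,X_b]$. Hence $R_*=(\eta_*-\zeta+h\xi)f>0$, including at the boundary.

Finally, as long as $R>0$,
\[
4\,\partial_u\big[P\,(R_*\partial_uR-R\,\partial_uR_*)\big]=(\Lambda_*-\Lambda)RR_*\ge0 ,
\]
and the bracket vanishes at the horizon. Thus $R/R_*$ is non-decreasing and $R_\infty>0$, which is a contradiction. $\square$

\section{Conclusion}

The hidden conformal symmetry of the general black hole of minimal gauged supergravity can be formulated without truncating the radial function. The identities (\ref{idr}) and (\ref{ida}) hold at all frequencies and isolate the term that breaks the symmetry. This term vanishes at $|\omega|=g\ell$ and $|\omega|=g(\ell+2)$. There the wave function and the absorption cross section have closed forms for arbitrary mass, charge and angular momenta. A charged scalar of dimension three has the same property at $|\omega|=g(\ell+1)$.

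The exact reduction holds on a discrete set of frequencies. For the massless field, Theorem 2(iii) shows that this set cannot be enlarged, except possibly at resonances $2h\in\mathbb Z$, which we have not classified. The Cardy formula (\ref{cardy}) is an exact identity, but a microscopic derivation of its central charges remains open.

\end{document}
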